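\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\Gel}{\Gamma_{\rm el}}
\newcommand{\feq}{f_{\rm eq}}
\newcommand{\rmin}{\rho_{\rm min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{The limit of superheating of a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf
A Bose-Einstein condensate (BEC) in a weakly interacting trapped gas has been observed at up to 1.47 times the critical temperature, $T_c$.
The limit of this superheating has so far been estimated with a two-fluid model, which postulates a thermal bath and contains a coupling uncertain by a factor of ten.
Here we derive the limit from the ergodic quantum Boltzmann equation for a harmonic trap, with no bath and no free parameter.
For a large, slowly driven gas we prove that above $T_c$ the return flow of atoms into the BEC is negligible, and that the BEC decays at an explicit rate fixed by the total atom number and energy.
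This rate does not vanish at $T_c$.
For a gas driven by atom loss we obtain a closed formula for the highest temperature at which the BEC is present.
Below a non-zero critical scattering length, this temperature exceeds any given multiple of $T_c$ if the atom number is large enough.
}

\bigskip

Loss and heating eventually carry a trapped Bose gas through its critical point. If the gas stays in equilibrium, the BEC disappears at that moment, $t_c$ \cite{Zin,Knoop}. Gaunt {\it et al.} \cite{Gaunt} showed that for a small scattering length $a$ it survives until a much later time $\bar t$. They described the elastic outflow from a BEC of $N_0$ atoms by the growth equation of Ref.~\cite{Gardiner97}. Neglecting the mean-field energy of the BEC, this reads
\begin{equation}
\kappa=A\,\gamma\, z(1-z)\,N_0\,,\qquad \gamma=\frac{8m(a\kB T)^2}{\pi\hbar^3}\,,
\label{eq:old}
\end{equation}
where $m$ is the atom mass and $z$ the fugacity of the thermal cloud. The prefactor was known only to lie in the range $A\approx1-10$, and $A=3$ matched the data.

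The difficulty in improving on Eq.~(\ref{eq:old}) is that the collisions which empty the BEC also thermalise the cloud. The lowest excited levels are fed by the BEC itself, and can scatter atoms back into it. Refined bath rates \cite{Gardiner98,Lee,Blakie} exclude these levels by an energy cutoff, and calculations that retain the dynamics of all levels have been numerical and aimed at condensate growth \cite{Davis,Bijlsma}. For a uniform, closed gas, Spohn \cite{Spohn} identified the loss and return terms in the condensate equation. The rigorous results above $T_c$ are an exponential lower bound on the condensate and a slow algebraic upper bound (see Refs.~\cite{CaiLu,LuoLiu}, and Ref.~\cite{Cortes} for decay in a reduced model). They leave the decay rate undetermined. Here we obtain upper and lower bounds with the {\it same} rate, for a trapped and driven gas.

We consider an isotropic trap of frequency $\omega$. Level $n$ has energy $n\hbar\omega$, degeneracy $d_n=(n+1)(n+2)/2$ and occupation $f_n$ per state, so $N_0=f_0$. The ergodic quantum Boltzmann equation \cite{Holland,Jaksch,Davis}, with loss and heating added, is
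\begin{equation}
d_n\dot f_n=\frac{8ma^2\omega^2}{\pi\hbar}\sum_{k,l}d_{\min(n,j,k,l)}
\big[f_kf_l(1+f_n)(1+f_j)-f_nf_j(1+f_k)(1+f_l)\big]
+\Gamma_1d_n(\sigma_n-\lambda_nf_n)\,,
\label{eq:QBE}
\end{equation}
where $j=k+l-n\ge0$. The rate $\Gamma_1$ sets the speed of the drive. The functions $\lambda_n(t)$ and $\sigma_n(t)$ describe removal and re-injection of atoms, for example by evaporation and photon scattering. Eq.~(\ref{eq:QBE}) neglects mean-field shifts and number fluctuations, and all our results are statements about its solutions.

The total atom number $N(t)$ and energy $E(t)$ define an equilibrium temperature $T$ and fugacity $z\le1$, through the thermodynamics of the ideal gas. For $z<1$,
\[
N=\Big(\frac{\kB T}{\hbar\omega}\Big)^3g_3(z)\,,\qquad
\frac EN=3\kB T\,\frac{g_4(z)}{g_3(z)}\,,\qquad
\frac{T}{T_c}=\Big[\frac{\zeta(3)}{g_3(z)}\Big]^{1/3},
\]
with $g_s(z)=\sum_{k\ge1}z^k/k^s$. We choose a reference temperature $T_*$, denote by $\gamma_*$ the value of $\gamma$ at $T_*$, and introduce the two small parameters
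\[
h=\hbar\omega/\kB T_*\,,\qquad \eps=\Gamma_1/\gamma_*\,.
\]
We make three assumptions, in which $x=nh$ and the positive constants $c$, $C$ and $\tau_1$ are independent of $h$ and $\eps$.

(i) Initially $f_n\ge ce^{-x/c}$ and $h^3\sum_nd_n(1+x^3)f_n\le C$. The initial state is otherwise arbitrary, and $N$ is of order $h^{-3}$.

(ii) The drive is continuous in time, with $0\le\lambda_n\le1$ and $0\le\sigma_n\le Ce^{-cx}$.

(iii) For $\Gamma_1t\le\tau_1$, the quantities $h^3N$ and $h^3E/\kB T_*$ converge uniformly to functions of $\Gamma_1t$. The corresponding equilibrium state has a non-zero condensed fraction for $t<t_c$, and $z<1$ for $t>t_c$. If $t_c=0$ we also require $N_0\ge cN$ initially.

Our main result is the following. {\it Let $h\to0$ and $\eps\to0$, at any relative speed. Then, uniformly for $t_c\le t\le\tau_1/\Gamma_1$,}
\begin{equation}
\ln\max\{N_0,N^{1/3}\}=\max\Big\{\ln N-\int_{t_c}^t\Gel\,dt',\ \tfrac13\ln N\Big\}+o(1/\eps)\,,
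\qquad
\Gel=\frac{8m(a\kB T)^2}{\pi\hbar^3}\,g_2(z)\,.
\label{eq:law}
\end{equation}
The integral is of order $1/\eps$, so Eq.~(\ref{eq:law}) fixes it with vanishing relative error. The proof is given in the Supplementary Information.

As in Ref.~\cite{Gaunt}, we regard the BEC as present while $N_0>3\kB T/\hbar\omega$, a number of order $N^{1/3}$. If $\eps\ln N$ tends to a positive constant, the BEC first falls below this threshold after $t_c$ at the time $\bar t$ given by
\begin{equation}
\int_{t_c}^{\bar t}\Gel\,dt=\tfrac23\ln N\,[1+o(1)]\,,
\label{eq:tbar}
\end{equation}
provided this time lies within the window of (iii). This includes a closed gas prepared with a macroscopic BEC above $T_c$, for which $\lambda_n=\sigma_n=0$ and we may set $\eps=1/\ln N$. Its BEC ``boils" away in a time $(2\ln N)/(3\Gel)$, whatever the shape of the initial distribution.

The mechanism can be seen in the $n=0$ component of Eq.~(\ref{eq:QBE}). Apart from the drive, it is exactly
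\begin{equation}
\frac{\dot N_0}{\gamma_*h^2}=-N_0\sum_{n\ge1}(n-1)f_n+N_0\sum_{n\ge1}f_n^2+\sum_{k,l\ge1}f_kf_l(1+f_{k+l})\,.
\label{eq:ground}
\end{equation}
This is the discrete counterpart of Spohn's equation \cite{Spohn}. For a thermal cloud the first term gives the rate $\Gel$. The other two terms return atoms to the BEC. In equilibrium below $T_c$ they cancel the loss, because $f_n\approx\kB T/(n\hbar\omega)$ in the lowest few levels. These levels hold a vanishing fraction of the atoms, so a thermal shape of the cloud does not by itself determine the net rate. What we prove is that for $t_c<t<\bar t$ the return terms are negligible on average, however slow the drive.

In the language of Eq.~(\ref{eq:old}), the prefactor is therefore not a constant:
\begin{equation}
A=\frac{g_2(z)}{z(1-z)}\,.
\label{eq:A}
\end{equation}
This gives $A=1.7$ at $T=1.47\,T_c$, $A=3.0$ at $1.22\,T_c$ and $A=10$ at $1.07\,T_c$. The value that matched the experiment is thus reached in the middle of the observed range. It is also in line with the Bose enhancement of bath rates found in Refs.~\cite{Gardiner98,Lee}. However, $A$ diverges at $T_c$. While Eq.~(\ref{eq:old}) with constant $A$ has the decay start from zero rate, $\Gel$ starts from $\pi^2\gamma/6$.

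We now apply Eq.~(\ref{eq:tbar}) to a gas that starts below $T_c$ and is driven by one-body loss alone ($\lambda_n=1$, $\sigma_n=0$). We take $\kB T_*=E/3N$, which is then constant. The fugacity $\bar z$ at which the BEC vanishes, and hence the limit of superheating $\bar T/T_c=[\zeta(3)/g_3(\bar z)]^{1/3}$, is given by
\begin{equation}
\frac{J(\bar z)}{J(0)}=\frac{a_c^2}{a^2}\,,\qquad
J(z)=\int_z^1\frac{g_2g_3^2}{g_4^2}\Big(\frac{4g_2}{g_3}-\frac{3g_3}{g_4}\Big)\frac{dz'}{z'}\,,\qquad
a_c^2=\frac{\pi\hbar^3\,\Gamma_1\ln N}{12J(0)\,m(\kB T_*)^2}\,.
\label{eq:limit}
\end{equation}
Here the $g_s$ are evaluated at $z'$, $J(0)\approx1.8$, and $N\to\infty$ at fixed $a/a_c$.

For $|a|\gg a_c$ this gives $\bar T/T_c-1\approx0.19\,(a_c/a)^2$. In the same limit, any constant $A$ would give a different power law, $\propto1/|a|$. As $|a|$ decreases to $a_c$, the superheating diverges:
\begin{equation}
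\frac{\bar T}{T_c}\simeq\Big[\frac{\zeta(3)}{J(0)\,(1-a_c^2/a^2)}\Big]^{1/3}.
\label{eq:div}
\end{equation}
For $0<|a|\le a_c$ the cloud thins out before collisions can remove the BEC. At any fixed $T/T_c>1$ we then have
\begin{equation}
N_0=N^{\,s+o(1)}\,,\qquad s=1-\frac{2a^2J(z)}{3a_c^2J(0)}>\frac13\,.
\label{eq:s}
\end{equation}
The BEC is thus present at arbitrarily high $T/T_c$, even though the cloud around it is thermalised. Its share of the atoms vanishes as $N\to\infty$, but it exceeds the thermal occupation of a single state by a power of $N$.

For $^{39}$K with $N=2\times10^5$, $T_*\approx150\,$nK and $\Gamma_1=(35\,{\rm s})^{-1}$, close to the conditions of Ref.~\cite{Gaunt}, $a_c$ is about nine Bohr radii. This indicates only the scale. At this atom number $\frac23\ln N\approx8$, so terms beyond our leading order, such as direct loss from the BEC, are significant and will round off the divergence. Moreover, the most strongly superheated clouds of Ref.~\cite{Gaunt} had $\eps\gtrsim1$, outside the regime of Eq.~(\ref{eq:law}). We do not claim a fit to those data.

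In conclusion, we have derived the leading-order decay law of a superheated BEC from a kinetic equation in which all trap levels evolve. It removes the undetermined coupling of the two-fluid model, changes the predicted dependence of weak superheating on $a$, and locates the interaction strength below which superheating is unbounded. Since it involves only $N(t)$ and $E(t)$, it could be tested directly in larger clouds with slow loss.

\newpage
\begin{center}
\textbf{Supplementary Information}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Scaled equation and collision identities}

We measure energies in units of $\kB T_*$, temperatures in units of $T_*$ and times in units of $1/\gamma_*$, and write $\tau=\eps t$. Energies lie on the lattice $x=nh$, and $\int dx$ applied to a lattice function means $h\sum_x$. We set
\[
\rho(x)=\tfrac12(x+h)(x+2h)\,,\qquad dF=\rho f\,dx\,,
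\]
with $\rho=0$ for $x<0$. Note that $\rho\ge x^2/2$, and $\rho\le3x^2$ for $x\ge h$. The scaled number and energy are $\cN=\int dF$ and $\cE=\int x\,dF$, and $n_0=F(\{0\})=h^3N_0$. The equilibrium state of (iii) has occupations $\feq=(z^{-1}e^{x/T}-1)^{-1}$ and condensed number $n_{\rm eq}$. The scaled $\Gel$ is
\[
\Gamma=\int_0^\infty x\feq\,dx=T^2g_2(z)\,.
\]
Constants $c,C>0$ may change from line to line but do not depend on $h$ or $\eps$.

The quartic terms in Eq.~(\ref{eq:QBE}) cancel. Symmetrising the rest gives, for a test function $\varphi$,
\begin{equation}
\frac d{dt}\int\varphi\,dF=Q_2+Q_3+\eps\int\varphi\rho\,(\sigma-\lambda f)\,dx\,,
\label{eq:weak}
\end{equation}
\begin{align}
Q_2&=\frac12\iint f(v)f(w)\int\rmin\,[\varphi(x)+\varphi(v+w-x)-\varphi(v)-\varphi(w)]\,dx\,,\label{eq:Q2}\\
Q_3&=\frac13\iiint f(u)f(v)f(w)\,[\rho(u)\Delta_1+\rho(u+v-w)\Delta_2]\,,\label{eq:Q3}
\end{align}
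\[
\Delta_1=\varphi(w+v-u)+\varphi(w-v+u)-2\varphi(w)\,,\qquad
\Delta_2=\varphi(w)+\varphi(u+v-w)-\varphi(u)-\varphi(v)\,.
\]
Here $\rmin$ is $\rho$ at the lowest of the four energies in a collision. The outer integrals run over all pairs or triples of energies, which we label in increasing order, $u\le v\le w$. The cubic term is first obtained as $\iiint f(y)f(y')f(y'')\rmin[\varphi(y)+\varphi(y'+y''-y)-\varphi(y')-\varphi(y'')]$. The choices $y=u$ and $y=v$ add up to $\Delta_1$, and $y=w$ gives $\Delta_2$.

Both $\Delta_1$ and $\Delta_2$ are non-negative for convex $\varphi$ and non-positive for concave $\varphi$. This property is known from the uniform gas \cite{Lu13,EV}. In $Q_2$ the pair $v=w=0$ contributes nothing and is omitted. For all other pairs
\begin{equation}
(w-v)\rho(v)\le\int\rmin\,dx\le3w\rho(v)\,.
\label{eq:pair}
\end{equation}

At fixed $h$ the kernels of $Q_2$ and $Q_3$ with respect to $F$ are bounded, and no outgoing energy exceeds the sum of the incoming ones. Eq.~(\ref{eq:QBE}) therefore has a unique global non-negative solution with $\int(1+x^3)dF$ finite. The loss rate per atom is also bounded at fixed $h$. By (i), $\ln(1+1/f)$ then grows at most linearly in $x$, which justifies the entropy calculation below.

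For $n=0$, only terms with $k,l\ge1$ contribute to Eq.~(\ref{eq:QBE}), and the bracket equals $f_kf_l(1+f_{k+l})+f_0[f_kf_l-f_{k+l}(1+f_k+f_l)]$. Since $\sum_{k,l\ge1}f_k(f_l-2f_{k+l})=\sum_{k\ge1}f_k^2$, we obtain Eq.~(\ref{eq:ground}). In particular,
\begin{equation}
\frac d{dt}\ln n_0\ge-R-\eps\,,\qquad R=\int xf\,dx\,.
\label{eq:R}
\end{equation}

By (i) and (ii), $\cN$ and $\cE$ stay between positive constants and change at rates $O(\eps)$. The entropy is $S=\int\rho\,\Phi(f)dx$, with $\Phi(f)=(1+f)\ln(1+f)-f\ln f$. We use the elementary bounds
\[
f\Phi'(f)\le\Phi(f)\le2\sqrt f\,,\qquad \Phi(f)\le\psi f-\ln(1-e^{-\psi})\quad(\psi>0)\,.
\]
The first gives $\dot S\ge D-\eps S$, where $D\ge0$ is the collisional entropy production, so $S\ge c$ throughout. The last, with $\psi=\sqrt x$, shows that the entropy at $x>L$ is uniformly small for large $L$. The entropy in a bounded set $X$ is at most $2[F(X)\int_X\rho\,dx]^{1/2}$. Hence $S\le C$, the entropy density is uniformly integrable, and there is a fixed interval $[p,q]$, with $p>0$, such that
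\begin{equation}
F([p,q])\ge c\,.
\label{eq:bulk}
\end{equation}

\subsection{Thermalisation of the cloud}

Here we show that for any fixed $r>0$ and $\tau_0>0$,
\begin{equation}
\int_{x>r}\rho\,|f-\feq|\,dx\to0\qquad\text{uniformly for }\tau_0\le\tau\le\tau_1\,.
\label{eq:therm}
\end{equation}
The argument is an entropy and compactness method of the kind used for the uniform gas \cite{Lu05}.

{\it (1) High energies.} Take $\varphi=(x-1)_+^3$, for which $\varphi''\le6x$. Both $\Delta_1$ and $\Delta_2$ are at most $12v^2w$, and vanish unless $w>1/2$. Therefore $Q_3\le C\cN^3$.

In $Q_2$ the bracket is non-positive for $v\le x\le w$. The remaining $x$ have total measure $2v$, and there the bracket is at most $12vw^2$. They contribute at most $C\iint v^2\,dF\,dF\le C\cE^2$. Now fix $L\ge1$ such that $F([0,L])\ge\cN/2$. For $v\le L$, $w\ge8L$ and $w/2\le x\le5w/8$, the bracket is at most $[2(5/8)^3-(7/8)^3]w^3<0$ and $\rmin=\rho(v)$. Writing $M_2=\int x^2dF$, we obtain
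\begin{equation}
\frac d{dt}\int(x-1)_+^3\,dF\le C-cM_2\,,\qquad\text{so that}\qquad\int_0^{\tau_1/\eps}M_2\,dt\le C/\eps\,.
\label{eq:M2}
\end{equation}

{\it (2) Entropy deficit.} The equilibrium entropy is $S_{\rm eq}(\cN,\cE)=\min_{T,\,z\le1}[\cE/T-\cN\ln z+T^3g_4(z)]$. It is concave, and so locally Lipschitz. The deficit $H=S_{\rm eq}-S$ thus obeys $\dot H\le-D+C\eps$. With $\psi=x/T-\ln z$,
\begin{equation}
H=-n_0\ln z+\int_{x>0}\rho\,[\psi f-\ln(1-e^{-\psi})-\Phi(f)]\,dx+o(1)\,,
\label{eq:H}
\end{equation}
where the error comes from a Riemann sum and from the entropy of the ground level. The bracket is non-negative. On compact subsets of $x>0$ it is at least $c\min\{|f-\feq|^2,|f-\feq|\}$. Since $F((L,\infty))\le\cE/L$, Eq.~(\ref{eq:therm}) follows once we show that $H\to0$.

Eq.~(\ref{eq:H}) also gives $H\ge-o(1)$, so $\int_0^{\tau_1/\eps}D\,dt\le C$. Fix $\eta<\tau_0$. By Eq.~(\ref{eq:M2}), each window $[t-\eta/\eps,t]$ contains a time $t'$ at which $D\le C\eps/\eta$ and $M_2\le C/\eta$. Moreover $H(t)\le H(t')+C\eta$. As $\eta$ is arbitrary, it suffices to prove that $H\to0$ along any sequence of our states with $h\to0$, $D\to0$ and $M_2$ bounded.

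{\it (3) States with small entropy production.} Let $b=[f/(1+f)]^{1/2}\le1$, and label the four energies in a collision so that $x_1+x_2=x_3+x_4$. The inequality $(\alpha-\beta)\ln(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2$ gives
\begin{equation}
D\ge\iiint\rmin\,(1+f_1)\,(b_1b_2-b_3b_4)^2\,dx_1dx_2dx_3\,.
\label{eq:D}
\end{equation}
We view $b$ as a step function and pass to a subsequence along which $\cN$ and $\cE$ converge and $b$ converges weakly. The weak limit is not zero, since otherwise $f\to0$ locally in measure and $S\to0$. Choose a compact interval $K\subset(0,\infty)$ over which the limit has positive integral.

For $x_1\le L$ we restrict Eq.~(\ref{eq:D}) to $x_2\in K$ and $x_3,x_4\ge(x_1+x_2)/3$. In this region $\rmin\ge c_L\rho(x_1)$. Let $P(x_1)$ and $G(x_1)$ be the integrals of $b_2$ and $b_3b_4$ over the region. The latter is an integral of $b(x_3)b(x_4)$ over a polygon in the $(x_3,x_4)$ plane, whose edges move linearly with $x_1$. Hence $P$ and $G$ converge uniformly on $[0,L]$ to continuous functions, and $P\ge c$. By the Cauchy-Schwarz inequality, the continuous function $B=\lim G/P$ satisfies
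\begin{equation}
\int_0^L\rho\,(1+f)\,(b-B)^2\,dx\to0\qquad\text{for every }L\,.
\label{eq:B}
\end{equation}

Passing to the limit in Eq.~(\ref{eq:D}) gives $B_1B_2=B_3B_4$. If $B(x)>0$, this relation makes $B$ positive on $[0,2x]$. So $B$ is positive everywhere and $\ln B$ is affine, $B^2=z'e^{-x/T'}$. The bound $B\le1$ and the finiteness of $\cN$ imply $z'\le1$ and $0<T'<\infty$.

On a compact set where $B\le1-2\beta$ with $\beta>0$, Eq.~(\ref{eq:B}) shows that the levels with $b>1-\beta$ hold a vanishing number of atoms. On the other levels $f$ is bounded and converges in measure. Thus $\rho f$ converges in $L^1$ to the Bose distribution with parameters $(T',z')$ on compact subsets of $(0,\infty)$, and also near $x=0$ if $z'<1$. The bound on $M_2$ prevents atoms or energy from escaping to infinity. In the limit, therefore, $\cE=3T'^4g_4(z')$ and $\cN\ge T'^3g_3(z')$, with equality if $z'<1$. These conditions identify $(T',z')$ as the equilibrium parameters. Uniform integrability of the entropy now gives $H\to0$, which proves Eq.~(\ref{eq:therm}).

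\subsection{Lower bound on $N_0$}

Eq.~(\ref{eq:therm}) does not control the contribution of the lowest levels to $R$. We now show that, for every time interval of unit length and every $r$ below a constant $r_0$,
\begin{equation}
\int dt\int_{x\le r}xf\,dx\le C\sqrt r\,,\qquad \Lambda\equiv\int R\,dt\le C\,.
\label{eq:IR}
\end{equation}
We use the logarithm of an exponentially weighted low-energy population, a device employed by Luo and Liu \cite{LuoLiu} to prove condensation in a uniform gas. In that case $R\le\sqrt{\cN\cE}$ holds automatically. In a harmonic trap it does not, and $R$ must be bounded self-consistently.

For $h\le s\le r_0$, with $r_0$ small, define
\[
\theta=\int_{s\le x<2s}f\,dx\,,\qquad \ell=s^{3/2}\,,\qquad \varphi=e^{-x/\ell}\,,\qquad U=\int\varphi\,dF\,.
\]
Since $\varphi$ is convex, we may discard any part of $Q_3$. We keep the $\Delta_1$ term for $u\le s/2$ and $v,w\in[s,2s)$ with $w-v\le\ell$. There
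\[
\Delta_1=\varphi(u+w-v)\,[1-e^{-(v-u)/\ell}]^2\ge c\,\varphi(u)\,.
\]
We divide $[s,2s)$ into at most $2/\sqrt s$ intervals of length at most $\ell$. By the Cauchy-Schwarz inequality, the integral of $f(v)f(w)$ over the retained pairs is at least $\sqrt s\,\theta^2/2$. Hence
\[
Q_3\ge c\sqrt s\,\theta^2\,\big(U-\cN e^{-1/(2\sqrt s)}\big)\,.
\]

By Eq.~(\ref{eq:pair}) and $\varphi(w)\le\varphi(v)$, the negative terms of $Q_2$ total at most $6RU$. Among the positive terms we keep $v,w\in[p,q]$ and $x\le\ell$. By Eq.~(\ref{eq:bulk}) they contribute at least $c\int_{x\le\ell}\rho\,dx\ge c\ell^3/6$, which also holds if $\ell<h$. Since $\theta\le2\cN/s^2$, we have $\ell^3\ge c\sqrt s\,\theta^2s^8$. For small $r_0$ this dominates the exponentially small term in $Q_3$. The drive contributes at least $-U$, so
\begin{equation}
\frac d{dt}\ln(U+s^8)\ge c\sqrt s\,\theta^2-6R-1\,.
\end{equation}
The logarithm lies between $8\ln s$ and a constant. Integrating over the unit interval gives $\int\theta^2dt\le Cs^{-1/2}[\ln(1/s)+\Lambda]$, and therefore
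\[
\int dt\int_{s\le x<2s}xf\,dx\le2s\Big(\int\theta^2dt\Big)^{1/2}\le C\sqrt s\,\sqrt{1+\Lambda}\,.
\]
Summing over $s=h,2h,4h,\dots\le r$ bounds the first integral in Eq.~(\ref{eq:IR}) by $C\sqrt r\sqrt{1+\Lambda}$. Taking $r=r_0$ and using $\int_{x>r_0}xf\,dx\le2\cN/r_0$, we find $\Lambda\le C+C\sqrt{1+\Lambda}$. As $\Lambda$ is finite for each $h$, this proves Eq.~(\ref{eq:IR}).

We also have $F((0,r])\le3r\int_{x\le r}xf\,dx$. Combining Eqs.~(\ref{eq:therm}) and (\ref{eq:IR}) and letting $r\to0$ gives, uniformly over unit intervals with $\tau\ge\tau_0$,
\begin{equation}
\int R\,dt=\Gamma+o(1)\,,\qquad \int n_0\,dt=n_{\rm eq}+o(1)\,.
\label{eq:avg}
\end{equation}

If $\tau_c>0$, take $0<\tau'<\tau_c$. Within one time unit of $\tau'/\eps$ there is a time at which $n_0\ge n_{\rm eq}(\tau')/2>0$. We integrate Eq.~(\ref{eq:R}) from that time, and let $\tau'\to\tau_c$ after $h,\eps\to0$. If $\tau_c=0$ we integrate from $t=0$, use $\Lambda\le C$ for $\tau<\tau_0$, and let $\tau_0\to0$. In both cases, uniformly for $\tau_c\le\tau\le\tau_1$,
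\begin{equation}
\eps\ln n_0\ge-\int_{\tau_c}^\tau\Gamma\,d\tau'-o(1)\,.
\label{eq:lower}
\end{equation}

\subsection{Upper bound on $N_0$}

We now bound the return flow. To do so we follow the atoms below an energy $\delta(t)$ that shrinks together with the BEC. A shrinking scale is used in a similar spirit in proofs of eventual regularity for fluid equations \cite{Kiselev}.

Fix $\tau_a>\tau_c$ and consider $\tau_a\le\tau\le\tau_1$. Here $z$ is bounded away from 1, so $\feq\le Ce^{-cx}$. Constants may now depend on $\tau_a$, but not on $r$ or $\delta$. We fix a small $r$, and then take $h$ and $\eps$ sufficiently small. For $h\le\delta\le r$ let
\begin{equation}
\chi(x)=\frac1{1+x^2/r^2}\,,\qquad \varphi(x)=\frac{\chi(x)}{\delta^2+x^2}\,,\qquad Z=\int\varphi\,dF\ge\frac{n_0}{\delta^2}\,.
\label{eq:Z}
\end{equation}
The function $\varphi$ decreases for $x\ge0$. Differentiating $\ln\varphi$ shows that $\varphi$ is concave on $[0,\delta/3]$, and we have
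\[
|\varphi''|\le\frac{20\,\varphi}{\delta^2+x^2}\,,\qquad \varphi(x/2)\le16\,\varphi(x)\,,\qquad \rho\varphi\le2\chi\,.
\]
We will prove that, at fixed $\delta$ and as long as $Z\le1$,
\begin{equation}
\dot Z\le-\Gamma Z+C(Z^2+r)\,.
\label{eq:dZ}
\end{equation}

{\it (1) Preliminary bounds.} For energies above $r$, Eq.~(\ref{eq:therm}) gives
\begin{equation}
\int_{x>r}f\,dx\le C\,,\qquad \sup_y\int_{x>r}f(x)\chi(x-y)\,dx\le Cr\,,\qquad \int_{x>r}(x-r)f\,dx\ge\Gamma-Cr\,.
\label{eq:out}
\end{equation}
For energies below $r$, the definition of $Z$ gives $\int_{\delta/12<x\le r}f\,dx\le CZ$, and $F([0,w])\le2(\delta^2+w^2)Z$ for $w\le r$. It follows that
\begin{equation}
\int_{x>r}\varphi\,dF\le Cr\,,\qquad \int\frac{dF}{\delta^2+x^2}\le C\,,\qquad
\frac{F([0,w])}{w^2}\le C(Z+{\bf 1}_{w>r})\quad\text{for }w>\delta/6\,.
\label{eq:in}
\end{equation}
Let $\tilde f=f\,{\bf 1}_{x>\delta/12}$. Then $\int\tilde f\,dx\le C$ and
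\begin{equation}
\iint\tilde f(v)\tilde f(w)\chi(w-v)\le C(Z^2+r)\,,\qquad
\iiint\tilde f(u)\tilde f(v)\tilde f(w)\chi(u+v-w)\le C(Z^3+r)\,.
\label{eq:conv}
\end{equation}
To see this, use $\chi\le1$ if all the energies are at most $r$. Otherwise integrate first over one that exceeds $r$, using Eq.~(\ref{eq:out}).

{\it (2) The cubic term.} We distinguish three regions.

(a) For $w\le\delta/6$ all arguments of $\varphi$ lie in $[0,\delta/3]$, so the contribution is non-positive.

(b) For $w>\delta/6$ and $v<w/2$ the $\Delta_2$ term is absent, and $|\Delta_1|\le Cv^2\varphi(w)/w^2$. The factor $v^2$ is at most $2\rho(v)$. By Eq.~(\ref{eq:in}) the contribution is at most
\[
C\int_{w>\delta/6}\varphi(w)\Big[\frac{F([0,w])}{w^2}\Big]^2dF(w)\le C(Z^3+r)\,.
\]

(c) For $w>\delta/6$ and $v\ge w/2$, both $v$ and $w$ exceed $\delta/12$. Since $\varphi$ is decreasing,
\[
\rho(u)\Delta_1\le\rho(u)\,\varphi(u+w-v)\le\frac{\rho(u)\,\chi(w-v)}{\delta^2+u^2}\,.
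\]
By Eqs.~(\ref{eq:in}) and (\ref{eq:conv}) this contributes at most $C(Z^2+r)$. The $\Delta_2$ term requires $x=u+v-w\in[0,u]$, and is at most $\rho(x)\varphi(x)$. If $u\le\delta/12$, then $w-v\le u\le r$ and $\rho(x)\varphi(x)\le4\rho(u)\chi(w-v)/(\delta^2+u^2)$, which we have just bounded. If $u>\delta/12$, we use $\rho(x)\varphi(x)\le2\chi(u+v-w)$ and Eq.~(\ref{eq:conv}).

Altogether, $Q_3\le C(Z^2+r)$.

{\it (3) The quadratic term and the drive.} For $w\le\delta$ the bracket in Eq.~(\ref{eq:Q2}) is at most $Cw^2/\delta^4$. By Eq.~(\ref{eq:pair}) these pairs contribute at most $C\delta\,[F([0,\delta])/\delta^2]^2\le Cr$.

For $w>\delta$ we treat the positive and negative terms separately. The positive ones are bounded using
\[
\int\min\{\rho(x),\rho(v)\}\,\varphi(x)\,dx\le\frac{Cr\,\rho(v)}{\delta^2+v^2}\,.
\]
This follows from $\rho\varphi\le2\chi$ if $v>\delta$, and from $\int\varphi\,dx\le C/\delta$ if $v\le\delta$. By Eq.~(\ref{eq:in}) and $\int\tilde f\,dx\le C$, they total at most $Cr$.

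Of the negative terms we keep only $-\varphi(v)$, for $v\le r<w$. By Eqs.~(\ref{eq:pair}), (\ref{eq:out}) and (\ref{eq:in}) its magnitude is at least
\[
\int_{v\le r}\varphi\,dF\int_{w>r}(w-r)f\,dw\ge\Gamma Z-Cr\,.
\]
Finally, the drive adds at most $C\eps\int\chi\,dx\le Cr$. This proves Eq.~(\ref{eq:dZ}).

{\it (4) The shrinking scale.} Take $0<\eta<\min\Gamma$, let $t_a=\tau_a/\eps$, and set
\[
\delta^2(t)=\max\Big\{h^2,\ r^2\exp\Big[-\int_{t_a}^t(\Gamma-\eta)\,dt'\Big]\Big\}\,.
\]
Then $\partial_t\varphi\le(\Gamma-\eta)\varphi$, and Eq.~(\ref{eq:dZ}) becomes
\[
\dot Z\le-\eta Z+C(Z^2+r)\,.
\]
At $t_a$ we have $\delta=r$. Because $n_{\rm eq}=0$, Eq.~(\ref{eq:therm}) gives $F([0,r])\le Cr^3$, and so $Z(t_a)\le Cr$. Choose $Z_*\le\min\{1,\eta/2C\}$, and then $r$ so small that $Z(t_a)<Z_*$ and $Cr<\eta Z_*/2$. At $Z=Z_*$ we would have $\dot Z<0$, so $Z$ never reaches this value. Hence
\begin{equation}
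n_0(t)\le Z_*\,\delta^2(t)\qquad\text{for }\tau_a\le\tau\le\tau_1\,.
\label{eq:upper}
\end{equation}

For $\tau<\tau_a$ we simply use $n_0\le\cN$. Letting $\eta\to0$ and $\tau_a\to\tau_c$ after $h,\eps\to0$, and combining with Eq.~(\ref{eq:lower}), we obtain
\[
\eps\ln\max\{n_0,h^2\}=\max\Big\{-\int_{\tau_c}^\tau\Gamma\,d\tau',\ 2\eps\ln h\Big\}+o(1)\,.
\]
Since $N$ is of order $h^{-3}$, this is Eq.~(\ref{eq:law}).

We may also take $Z_*<3\min T$. Once $\delta=h$, Eq.~(\ref{eq:upper}) then places $N_0$ below the threshold $3T/h$. Together with Eq.~(\ref{eq:lower}), this gives Eq.~(\ref{eq:tbar}). Lastly, we divide Eq.~(\ref{eq:ground}) by $N_0$ and integrate from $t_c$ to $\bar t$. By Eqs.~(\ref{eq:law}) and (\ref{eq:avg}), the two non-negative return terms contribute only $o(1/\eps)$, as stated in the main text.

\subsection{Limit of superheating under one-body loss}

For $\lambda=1$ and $\sigma=0$, both $\cN$ and $\cE$ decay exactly as $e^{-\tau}$. Our choice of $T_*$ makes $\cE=3\cN$. For $\tau>\tau_c$ this gives $T=g_3/g_4$ and $\cN=g_3^4/g_4^3$. Using $z\,g_s'=g_{s-1}$,
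\[
d\tau=-\Big(\frac{4g_2}{g_3}-\frac{3g_3}{g_4}\Big)\frac{dz}z\,.
\]
The bracket is positive because $g_3^2\le g_2g_4$. So $z$ decreases from 1 towards 0, and (iii) holds for any $\tau_1>\tau_c$. It follows that $\int_{\tau_c}^\tau\Gamma\,d\tau'=J(z)$.

The definition of $a_c$ is equivalent to $\frac23\eps\ln N=J(0)\,a_c^2/a^2$. At fixed $a/a_c$, therefore, $\eps\to0$ as $N\to\infty$ while $\eps\ln N$ is constant. Eqs.~(\ref{eq:tbar}) and (\ref{eq:law}) then give Eqs.~(\ref{eq:limit}) and (\ref{eq:s}).

The function $-J'(z)$ is positive and continuous on $[0,1]$, so $J(0)$ is finite. At $z=0$, 0.25, 0.5, 0.7, 0.9, 0.95 and 1 it takes the values 1, 1.21, 1.53, 1.97, 2.89, 3.35 and 4.35, from which Simpson's rule gives $J(0)\approx1.8$. This number enters only the quoted prefactors.

For small $z$ we have $J(0)-J(z)\simeq z\simeq g_3(z)$, which gives Eq.~(\ref{eq:div}). Near $z=1$ we have $J\simeq|J'(1)|(1-z)$ and $T/T_c-1\simeq\zeta(2)(1-z)/3\zeta(3)$, so
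\[
\frac{\bar T}{T_c}-1\simeq\frac{\zeta(2)\,J(0)}{3\zeta(3)\,|J'(1)|}\,\frac{a_c^2}{a^2}\,.
\]
With a constant $A$ in Eq.~(\ref{eq:old}), the integrated rate would instead be proportional to $a^2(1-z)^2$, leading to $\bar T/T_c-1\propto1/|a|$.

\begin{thebibliography}{99}
\bibitem{Zin} P. Zin {\it et al.}, arXiv:quant-ph/0303134 (2003).
\bibitem{Knoop} S. Knoop, J. S. Borbely, R. van Rooij and W. Vassen, arXiv:1112.4754 (2011).
\bibitem{Gaunt} A. L. Gaunt, R. J. Fletcher, R. P. Smith and Z. Hadzibabic, Nature Phys. {\bf 9}, 271 (2013).
\bibitem{Gardiner97} C. W. Gardiner, P. Zoller, R. J. Ballagh and M. J. Davis, Phys. Rev. Lett. {\bf 79}, 1793 (1997).
\bibitem{Gardiner98} C. W. Gardiner, M. D. Lee, R. J. Ballagh, M. J. Davis and P. Zoller, Phys. Rev. Lett. {\bf 81}, 5266 (1998).
\bibitem{Lee} M. D. Lee and C. W. Gardiner, Phys. Rev. A {\bf 62}, 033606 (2000).
\bibitem{Blakie} P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh and C. W. Gardiner, Adv. Phys. {\bf 57}, 363 (2008).
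\bibitem{Davis} M. J. Davis, C. W. Gardiner and R. J. Ballagh, Phys. Rev. A {\bf 62}, 063608 (2000).
\bibitem{Bijlsma} M. J. Bijlsma, E. Zaremba and H. T. C. Stoof, Phys. Rev. A {\bf 62}, 063609 (2000).
\bibitem{Spohn} H. Spohn, Physica D {\bf 239}, 627 (2010).
\bibitem{CaiLu} S. Cai and X. Lu, arXiv:1808.04038 (2018).
\bibitem{LuoLiu} S. Luo and J.-G. Liu, arXiv:2609.01436 (2026).
\bibitem{Cortes} E. Cort\'es and M. Escobedo, arXiv:1803.09964 (2018).
\bibitem{Holland} M. Holland, J. Williams and J. Cooper, Phys. Rev. A {\bf 55}, 3670 (1997).
\bibitem{Jaksch} D. Jaksch, C. W. Gardiner and P. Zoller, Phys. Rev. A {\bf 56}, 575 (1997).
\bibitem{Lu13} X. Lu, J. Stat. Phys. {\bf 150}, 1138 (2013).
\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, Invent. Math. {\bf 200}, 761 (2015).
\bibitem{Lu05} X. Lu, J. Stat. Phys. {\bf 119}, 1027 (2005).
\bibitem{Kiselev} A. Kiselev, Adv. Math. {\bf 227}, 1806 (2011).
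\end{thebibliography}

\end{document}
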